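# Parameterization-free fractality of pomeron-exchange processes in diffractive DIS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo studies suggest that the second-order intermittency index of the diffractive system is insensitive to the parameterization of the pomeron. We derive exact statements of this kind for every rank. When events are weighted by a power of $\beta$, the flux and the shapes of the parton densities cancel from all factorial moments away from the remnant, leaving one measurable number. In the leading-order DGLAP ladder we then show that the evolution of the pomeron is itself multifractal, and we find its indices. At fixed $\beta$ they give a characteristic plot shared by all pomerons below a sharp threshold on the small-$\beta$ growth. The growth of the moments survives the running of the coupling. A test that needs no fit of parton densities is proposed.

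---

Hard diffraction in deep inelastic scattering (DIS) is commonly described by the exchange of a pomeron made of partons [1]. Neither its flux nor its parton densities can be computed, and most predictions inherit their uncertainty. Zhang [2] looked for a prediction that does not. In simulations with three fluxes and four structure functions, the second-order intermittency index followed nearly the same curves in the diffractive variables. The evidence was numerical and limited to rank two, and anomalous scaling due to the QCD evolution of the pomeron was left open. Two questions follow. Can the independence be made exact, for all parameterizations and ranks? And does the evolution produce fractal behavior that can be calculated?

Analytic intermittency indices are known for time-like jets, in the double logarithmic approximation [3] and with energy conservation [4]. In DIS they have been tested in the current region [5]. For the space-like ladder, the mean particle density has been calculated [6]. So has the angular distribution of energy, the nucleon energy correlator [7], which uses the same power weights as we do. We know of no calculation of the intermittency indices of the ladder. In this note Theorems 1 and 2 answer the first question, and Theorems 3–5 answer the second.

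For $M$ cells of phase space, the scaled factorial moments are [8]

$$
F_q=\frac1M\sum_{m=1}^M\frac{\langle n_m^{[q]}\rangle}{\langle n_m\rangle^q},\qquad n^{[q]}=n(n-1)\cdots(n-q+1). \tag{1}
$$

The index $\phi_q$ is the slope of $\ln F_q$ against $\ln M$. We fix the cells in the Breit frame, with the rapidity $y$ positive along the pomeron, and keep them away from the pomeron remnant.

We take the pomeron to be flavour symmetric. At the input scale $Q_0$ it has two momentum densities $g=(g_S,g_G)$, for singlet quarks and gluons, which we regard as functions of $\ln(1/x)$. They are non-negative, not both zero, and otherwise arbitrary. Put $\xi=\ln(1/\beta)$. For an observable $O$ of the hadrons in the cells, let $\Sigma_O$ be the diffractive structure function with each event weighted by $O$, so that $\Sigma_1=F_2^D$. At leading twist the pomeron model gives

$$
\Sigma_O=f(x_{\mathbb P},t)\int_0^\xi dX\,K^O(X,Q)\cdot g(\xi-X). \tag{2}
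$$

Here $f$ is the flux. The kernel contains the evolution, the hard scattering and the hadronization. It depends on $x$ only through $\beta/x=e^{-X}$, since this ratio and $Q$ fix the parton momentum in the Breit frame. For $O=1$, Eq. (2) is Collins's theorem [9] together with Regge factorization. For general $O$ it is the premise of the model.

Let a hat denote the transform $\int_0^\infty d\xi\,e^{-\omega\xi}$, where $\omega>0$ and $\hat g(\omega)$ is finite. Define

$$
\langle O\rangle_\omega=\frac{\hat\Sigma_O}{\hat\Sigma_1},\qquad {\cal S}=\frac{\partial\ln\hat\Sigma_1}{\partial\ln Q},\qquad A(\omega)=\frac{\alpha_s}{\pi}\int_0^1dz\,z^\omega P(z). \tag{3}
$$

Thus $\langle\cdots\rangle_\omega$ averages over events with the weight $\beta^{\omega-1}F_2^D\,d\beta$. The matrix $P$ is the leading-order singlet splitting matrix, and $A$ generates the DGLAP evolution in $\ln Q$.

**Theorem 1.** *Assume Eq. (2). To any order in $\alpha_s$,*

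$$
\langle O\rangle_\omega={\cal A}_O+{\cal B}_O\,{\cal S}, \tag{4}
$$

*where ${\cal A}_O$ and ${\cal B}_O$ depend only on $O$, $\omega$ and $Q$. Hence two parameterizations with the same ${\cal S}$ have identical weighted $F_q$, for all ranks and cells, and identical $\phi_q$.*

*Proof.* Equation (2) gives $\hat\Sigma_O=f\,\hat K^O\cdot\hat g$. Let $E$ be the evolution matrix from $Q_0$ to $Q$, and let $e_S=(1,0)$. At leading order, $\hat K^1$ and $\partial\hat K^1/\partial\ln Q$ are proportional to $e_SE$ and $e_SAE$. These two rows have determinant $A_{SG}\det E\ne0$. They form a basis, and continue to do so under perturbative corrections. Expand $\hat K^O={\cal A}_O\hat K^1+{\cal B}_O\,\partial\hat K^1/\partial\ln Q$, contract with $\hat g$, and divide by $\hat K^1\cdot\hat g$. ∎

Trading the gluon density for a scaling violation is an old device for inclusive structure functions [10]. Here it removes three unknown functions from the final state.

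To calculate the moments we need the ladder itself. We use the backward evolution of a coherent initial-state shower [11], at first with fixed $\alpha_s$. Let $\mu$ be the evolution scale, $u=\ln(Q/\mu)$ and $U=\ln(Q/Q_0)$. Let $T_u(dX)$ be the DGLAP Green function, a matrix of positive measures with

$$
\int e^{-\omega X}T_u(dX)=e^{uA(\omega)}.
$$

The evolved densities are $g(\cdot,\tau)=T_\tau*g$. Let $V(dz)$ be the real-emission part of $(\alpha_s/\pi)P(z)\,dz$. The inclusive density of $p$ labelled branchings at $u_1<\dots<u_p$ is

$$
d\rho_p=e_S\,T_{u_1}(dX_1)V(dz_1)\cdots T_{u_p-u_{p-1}}(dX_p)V(dz_p)\,R(u_p,X)\prod_jdu_j, \tag{5}
$$

where $X=\sum_j[X_j+\ln(1/z_j)]$. The pomeron enters only through the last factor. At fixed $\beta$ and in the weighted ensemble it is, respectively,

$$
R_\beta=\frac{g(\xi-X,U-u)}{g_S(\xi,U)},\qquad R_\omega=e^{-\omega X}\,\frac{e^{(U-u)A(\omega)}\hat g}{\big(e^{UA(\omega)}\hat g\big)_S}. \tag{6}
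$$

Branching $j$ emits a parton with transverse momentum and rapidity

$$
k_j=(1-z_j)Qe^{-u_j},\qquad y_j=u_j+\sum_{i\le j}\big[X_i+\ln(1/z_i)\big]. \tag{7}
$$

We write $y_j^-=y_j-\ln(1/z_j)$.

Consider one cell of fixed shape in rapidity and azimuth, placed at rapidity $y$. We make two assumptions about the hadrons.

**(H1)** Given the ladder, the branchings produce hadrons independently. Branching $j$ reaches the cell only if $y_j^--s_0\le y\le y_j+s_0$, for a constant $s_0$. Its contribution has factorial moments $\nu_r(k_j,z_j,y-y_j)$. The current jet and the remnant do not reach cells with $s_0<y<U-s_0$.

**(H2)** For some $\gamma>0$ we have $\nu_r\le C_r(k/Q_0)^{r\gamma}$. As $k\to\infty$, $\nu_r(k,z,s)/(k/Q_0)^{r\gamma}$ tends to a function $c_r(z,s)$ that is not zero almost everywhere.

The $\nu_r$ may depend on the parton labels of $V$, which they multiply entry by entry. The interval in (H1) leaves room for the coherent soft radiation between rungs [6]. Assumption (H2) is KNO scaling of jets at fixed coupling [12], for which $\gamma\simeq\gamma_0=(2C_A\alpha_s/\pi)^{1/2}$.

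Falling factorials obey the multinomial theorem. With all $r_j\ge1$, this gives

$$
m_q(y)\equiv\langle n^{[q]}\rangle=\sum_{p=1}^q\ \sum_{r_1+\dots+r_p=q}\frac{q!}{r_1!\cdots r_p!}\int d\rho_p\prod_{j=1}^p\nu_{r_j}(k_j,z_j,y-y_j). \tag{8}
$$

The factors $(1-z_j)^{r_j\gamma}$ make the soft integrals converge.

For real $\omega>0$ the off-diagonal entries of $A$ are positive. Its eigenvalues are therefore real and distinct, and we call them $\chi$ and $\chi-\Delta$, with $\Delta>0$. The right and left eigenvectors $h$ and $l$ of $\chi$ are positive. We normalize them by $h_S=l\cdot h=1$, so that

$$
e^{\tau A}=e^{\tau\chi}\big[h\,l^{T}+O(e^{-\Delta\tau})\big]. \tag{9}
$$

We first bound the dependence on the pomeron when ${\cal S}$ is not measured. The argument is Birkhoff's contraction of positive matrices [13].

**Theorem 2.** *Assume (H1), and let all cells lie at $s_0<y\le U-s_0-\tau$ with $\tau>0$. For any two pomerons, the weighted moments satisfy*

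$$
|\ln F_q-\ln F_q'|\le qD,\qquad D=\ln\Big[1+\frac{\Delta^2}{4A_{SG}A_{GS}\sinh^2(\Delta\tau/2)}\Big], \tag{10}
$$

*however small the cells are. The indices $\phi_q$ read off between $M_1$ and $M_2>M_1$ cells differ by at most $2qD/\ln(M_2/M_1)$.*

*Proof.* Every contributing branching has $u_j\le y_j^-\le U-\tau$. The numerator and denominator of each $m_q$ are therefore linear forms, with non-negative coefficients, in $g^*=E\hat g$, where now $E=e^{\tau A}$.

The ratio $g_S^*/g_G^*$ lies between $E_{SG}/E_{GG}$ and $E_{SS}/E_{GS}$. The quotient of these limits is $1+\det E/(E_{SG}E_{GS})$. It equals $e^D$, because $\det E=e^{\tau(2\chi-\Delta)}$ and $E_{ab}=A_{ab}e^{\tau\chi}(1-e^{-\Delta\tau})/\Delta$ for $a\ne b$.

After rescaling the second pomeron, each linear form thus changes by a factor in $[1,e^D]$. Each term of Eq. (1) has $q$ such forms in its numerator and $q$ in its denominator. ∎

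So the whole spread of parameterizations shrinks like $e^{-\Delta\tau}$. To find the common limit we need one more property of $A$.

**Lemma.** *For $\omega>0$ there is an $\epsilon>0$, locally uniform in $\omega$, such that entry by entry*

$$
|e^{\tau A(\omega+i\zeta)}|\le(1+\zeta^2)^{-\epsilon\tau}e^{\tau A(\omega)},\qquad \zeta\in\mathbb R,\ \tau\ge0. \tag{11}
$$

*Moreover $\chi''>0$, $\chi(0^+)=\infty$, and $-\chi'$ decreases from $\infty$ to $0$.*

*Proof.* Off the diagonal, $|A_{ab}(\omega+i\zeta)|\le A_{ab}(\omega)$. On the diagonal,

$$
A_{aa}(\omega)-{\rm Re}\,A_{aa}(\omega+i\zeta)=\int V_{aa}(dz)\,z^\omega[1-\cos(\zeta\ln z)].
$$

This is positive for $\zeta\neq0$ and quadratic at small $\zeta$. It grows like $\ln|\zeta|$ because of the pole at $z=1$. Hence it is at least $\epsilon\ln(1+\zeta^2)$. Expanding the exponential in the off-diagonal entries gives Eq. (11).

It follows that ${\rm Re}\,\chi(\omega+i\zeta)\le\chi(\omega)-\epsilon\ln(1+\zeta^2)$, and so $\chi''\ge2\epsilon$. The remaining claims follow from convexity and from the limits $\chi\simeq\gamma_0^2/\omega$ at small $\omega$ and $\chi\simeq-(2C_F\alpha_s/\pi)\ln\omega$ at large $\omega$. ∎

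By the lemma, $\kappa+\chi(\omega-\kappa)-\chi(\omega)$ is strictly convex in $\kappa$ and increases from $0$ to $\infty$ on $[0,\omega)$. The equation

$$
\boxed{\ \kappa_q+\chi(\omega-\kappa_q)-\chi(\omega)=q\gamma\ } \tag{12}
$$

therefore has exactly one root in $(0,\omega)$.

**Theorem 3.** *Assume (H1) and (H2). In the weighted ensemble, as $y\to\infty$ and $U-y\to\infty$,*

$$
m_q(y)=N_q\,(Q/Q_0)^{q\gamma}e^{-\kappa_qy}\,[1+o(1)], \tag{13}
$$

*uniformly over all pomerons, with a constant $0<N_q<\infty$ that does not depend on the pomeron. The scaled moments of the cell at polar angle $\theta\simeq2e^{-y}$ thus obey*

$$
F_q\simeq\frac{N_q}{N_1^q}\Big(\frac2\theta\Big)^{\psi_q},\qquad\psi_q=q\kappa_1-\kappa_q. \tag{14}
$$

*For $q\ge2$ the anomalous dimensions $\psi_q/(q-1)$ are positive and increase strictly with $q$ towards $\kappa_1$.*

We use the Markov renewal theorem [14] in the following form. Let $W_1$ be a matrix of finite measures with densities on $[0,\infty)$. Suppose that its total mass is a positive matrix with Perron root $1$ and eigenvectors $h,l$, where $l\cdot h=1$, and that $m=l\cdot\int YW_1(dY)\,h$ is finite. If the vector function $\Phi$ is continuous, vanishes on a left half-line and decays exponentially, then

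$$
\sum_{n\ge0}W_1^{*n}*\Phi\,(y)\longrightarrow \frac hm\;l\cdot\!\int\Phi(s)\,ds\qquad(y\to\infty).
$$

*Proof of Theorem 3.* Since $\hat g\ge0$, Eq. (9) gives

$$
R_\omega=e^{-\omega X-\chi(\omega)u}\,h(\omega)\,[1+O(e^{-\Delta\tau})]\qquad\text{for }U-u\ge\tau, \tag{15}
$$

uniformly in the pomeron. For the moment, drop this error and replace $\nu_r$ by its limit in (H2).

Split Eq. (8) just before the first labelled branching, at $y_1^-=u_1+X_1$. By Eq. (7), the remaining integrals depend on $y$ only through $s=y-y_1^-$. Therefore

$$
\frac{m_q(y)}{(Q/Q_0)^{q\gamma}}=\int_0^\infty du\int e_ST_u(dX)\,e^{-\omega X-[\chi(\omega)+q\gamma]u}\,H(y-u-X). \tag{16}
$$

The vector $H$ is a sum of non-negative terms. The term with $p=1$ is

$$
\int V(dz)\,z^\omega(1-z)^{q\gamma}\,c_q(z,s+\ln z)\,h(\omega),
$$

so $H$ is not zero almost everywhere.

By (H1), a contribution requires $s\ge-s_0$ and $\ln(1/z_1)\ge s-s_0$. For $p\geq2$ it also requires $u_p-u_1\le y_p^--y_1\le2s_0$, so the integrals over the later branchings are bounded. As $V(dz)\le C\,dz/z$ at small $z$, we obtain

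$$
H(s)=0\quad(s<-s_0),\qquad 0\le H(s)\le Ce^{-\omega s}. \tag{17}
$$

Write $\kappa=\kappa_q$ and $\bar\omega=\omega-\kappa$, and multiply Eq. (16) by $e^{\kappa y}$. By Eq. (12), the right side becomes $e_SW*(e^{\kappa s}H)$, where $W$ is the image of the measure

$$
du\,T_u(dX)\,e^{-\bar\omega X-\chi(\bar\omega)u}
$$

under $Y=u+X$. Define $W_1$ in the same way with an extra factor $e^{-u}$. The semigroup property of $T_u$ and the identity $\sum_{n\ge1}e^{-u}u^{n-1}/(n-1)!=1$ give $W=\sum_{n\ge1}W_1^{*n}$. Also

$$
\int e^{\zeta Y}W_1(dY)=\big[1+\chi(\bar\omega)-\zeta-A(\bar\omega-\zeta)\big]^{-1}, \tag{18}
$$

and the integral converges for small positive $\zeta$.

At $\zeta=0$ this is a positive matrix with Perron root $1$ and eigenvectors $h(\bar\omega)$, $l(\bar\omega)$. Differentiating the root in $\zeta$ gives $m=1-\chi'(\bar\omega)$. On the imaginary axis $A$ grows only logarithmically, so Eq. (18) is $O(1/|\zeta|)$. It is thus square integrable, and $W_1$ has a density. By Eq. (17) and $\kappa<\omega$, the function $\Phi=W_1*(e^{\kappa s}H)$ is continuous, vanishes below $-s_0$ and decays exponentially. The renewal theorem now gives Eq. (13), with

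$$
N_q=\frac{l(\bar\omega)\cdot\int e^{\kappa s}H(s)\,ds}{1-\chi'(\bar\omega)}. \tag{19}
$$

It remains to restore the errors. If $U-y-s_0\ge\tau$, every contributing branching has $U-u_j\ge\tau$. The exact $m_q$ then lies between two expressions of the form (16), with functions $H_\tau^\pm$. These are obtained by replacing $c_r$ by the supremum or infimum of $\nu_r/(k/Q_0)^{r\gamma}$ over $k\ge(1-z)Q_0e^\tau$, and by multiplying by $1\pm Ce^{-\Delta\tau}$. They do not depend on the pomeron, they obey Eq. (17), and they tend to $H$ as $\tau\to\infty$. Apply the renewal theorem to each, and then use dominated convergence in Eq. (19).

Finally, $\kappa_q$ is the inverse of an increasing, strictly convex function that vanishes at zero. It is therefore strictly concave in $q$, and it is bounded by $\omega$. This gives $\psi_q>0$, and shows that $\psi_q/(q-1)=\kappa_1-(\kappa_q-\kappa_1)/(q-1)$ increases strictly to $\kappa_1$. ∎

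The mechanism can be read from Eq. (7). The ladder reaches a given rapidity partly by lowering its transverse momentum and partly by raising its momentum fraction. The share of each fluctuates, and high ranks select the ladders that have kept a large transverse momentum. The self-consistent shift in Eq. (12) is of the same kind as in the reciprocity relation [15] and in the evolution of the energy correlator [7]. The indices $\psi_q$ describe the approach to the pomeron direction. They are distinct from the time-like indices [3,4], which describe the shrinking of the cell.

We now remove the weights and turn to the dependence on the diffractive variables. Let $\xi=\rho U$ with $\rho>0$ fixed, and define $\omega_\rho$ by

$$
-\chi'(\omega_\rho)=\rho=\frac{\ln(1/\beta)}{\ln(Q/Q_0)}. \tag{20}
$$

By the lemma the solution exists and is unique. As for the inclusive structure function [16], a saddle point competes with the singularity of the input.

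**Theorem 4.** *Assume (H1) and (H2). Let $U\to\infty$ at fixed $\rho$ and $y>s_0$. Then $m_q/(Q/Q_0)^{q\gamma}$ at fixed $\beta$ has the same limit as in the weighted ensemble with*

*(i) $\omega=\omega_\rho$, for every pomeron with finite $\hat g(\omega_\rho)$;*

*(ii) $\omega=\lambda$, if $g(\xi)=g_\infty e^{\lambda\xi}+O(e^{\lambda'\xi})$ with $g_\infty\ne0$, $\lambda'<\lambda$ and $\lambda>\omega_\rho$.*

*The large-$y$ behavior of this limit is given by Eqs. (13) and (14).*

*Proof.* Only $u\le y+s_0$ contributes. It is enough to show that $R_\beta\to e^{-\omega X-\chi(\omega)u}h(\omega)$ and that $R_\beta\le Ce^{-\omega X}$ for all $X\ge0$. Dominated convergence in Eq. (8) then applies. We start from

$$
g(\xi-X,U-u)=\int\frac{d\zeta}{2\pi}\,e^{(\omega+i\zeta)(\xi-X)}\,e^{(U-u)A(\omega+i\zeta)}\,\hat g(\omega+i\zeta).
$$

In case (i), take $\omega=\omega_\rho$ and $\zeta=\zeta'/\sqrt U$. Equation (20) cancels the phase of order $\sqrt U$, and Eq. (11) supplies an integrable majorant in $\zeta'$. Hence

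$$
g(\xi-X,U-u)=\frac{e^{\omega(\xi-X)+\chi(U-u)}}{\sqrt{2\pi\chi''U}}\;(l\cdot\hat g)\,h\,[1+o(1)].
$$

The same majorant bounds the left side by $CU^{-1/2}e^{\omega(\xi-X)+\chi(U-u)}$ for all $X$. Division by $g_S(\xi,U)$ gives both claims.

In case (ii), start to the right of $\lambda$ and move the contour to a value $\lambda''$ with $\max(\lambda',\omega_\rho)<\lambda''<\lambda$. Equation (11) permits this. The residue is $e^{\lambda(\xi-X)}e^{(U-u)A(\lambda)}g_\infty$. The remainder is exponentially smaller, since $\rho\omega+\chi(\omega)$ increases for $\omega>\omega_\rho$. Equation (9) gives the limit. The bound follows by evolving the inequality $g(\xi)\le Ce^{\lambda\xi}$. ∎

For an input growing like $x^{-\lambda}$, the characteristic plot is therefore $\psi_q$ evaluated at $\omega=\max(\omega_\rho,\lambda)$. It does not depend on the flux, on $x_{\mathbb P}$ or on $t$. For $\lambda<\omega_\rho$ it does not depend on the parton densities either. The four inputs of Ref. [2] are bounded, so they all belong to this class for every $\rho$.

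The threshold is sharp. The function $\psi_q(\omega)$ is analytic and positive, and it is less than $(q-1)\omega$, so it is constant on no interval. Above the threshold the plot does depend on $\lambda$.

In the double logarithmic approximation, $\chi=\gamma_0^2/\omega$ and $\gamma=\gamma_0$, and Eq. (12) is quadratic. With $w=\omega/\gamma_0$,

$$
\kappa_q=\frac{\gamma_0}2\Big[q+w+\frac1w-\sqrt{\Big(q+w+\frac1w\Big)^2-4qw}\ \Big]. \tag{21}
$$

In case (i), $w^2=\ln(Q/Q_0)/\ln(1/\beta)$. For example, $\psi_2=(1+\sqrt2-\sqrt5)\gamma_0\simeq0.18\,\gamma_0$ at $\beta=Q_0/Q$. The indices vanish as $w\to0$, where the gluon density is largest.

We finally let the coupling run, with $\alpha_s(\mu)=2\pi/[b_0\ln(\mu/\Lambda)]$ and $b_0=11-2n_f/3$. Put $L=\ln(Q/\Lambda)$, $\gamma_0^2=4C_A/(b_0L)$ and $\Gamma=\gamma_0L$. In Eqs. (5) and (6), $V$ is now evaluated at the scale of the branching, and $T$ and the exponentials of $A$ become the corresponding evolution operators. We replace (H2) by the standard growth of jet multiplicities [12].

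**(H2′)** The $\nu_r$ vanish for $k<Q_0$ and are bounded for bounded $k$. As $k\to\infty$,

$$
\ln\nu_r\le[2r+o(1)]\sqrt{4C_A\ln(k/\Lambda)/b_0}
$$

uniformly, with equality for $z<1/2$ and $|s|<s_1$, for some $s_1>0$.

**Theorem 5.** *Assume (H1) and (H2′). Take $\omega=w\gamma_0$ and $y=\eta L$, with $w>0$ and $0<\eta<1$ fixed. For every pomeron with bounded momentum densities, $\Gamma^{-1}\ln m_q$ tends, as $L\to\infty$, to*

$$
I_q=\max_{0\le v\le\eta}\Big\{2q\sqrt{1-v}-J(v)\Big\},\qquad J(v)=\Big[\sqrt{w(\eta-v)}-\sqrt{\sigma/w}\,\Big]^2, \tag{22}
$$

*where $\sigma=-\ln(1-v)$. Thus $\ln F_q\simeq\Gamma(I_q-qI_1)$, and $I_q>qI_1$ for $q\ge2$.*

*Proof.* Write $A=(\alpha_s/\pi)A_0$. The evolution between $u=vL$ and $Q$ is $\exp(2\sigma A_0/b_0)$. At $\omega'=w'\gamma_0$, the leading eigenvalue of $A_0$ is $2C_A/\omega'+O(1)$. The gap is of order $1/\omega'$, and the components of the eigenvectors lie between fixed powers of $L$. Consequently

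$$
R_\omega=e^{-\omega X-\Gamma\sigma/w+O(\ln L)},\qquad\int e^{-\omega'X}T_{vL}(dX)=e^{\Gamma\sigma/w'+O(\ln L)}. \tag{23}
$$

The second relation holds entry by entry for $v>0$, and as an upper bound uniformly on $[0,\eta]$. It implies

$$
T_{vL}([0,xL])=\exp\big\{\Gamma\,[2\sqrt{x\sigma}+o(1)]\big\},\qquad x,v>0. \tag{24}
$$

The upper bound in Eq. (24) is Chebyshev's exponential inequality with $\inf_{w'}(w'x+\sigma/w')=2\sqrt{x\sigma}$. It is uniform for bounded $x\ge0$ and $0\le v\le\eta$. For the lower bound, weight $T_{vL}$ by $e^{-\omega'X}$ with $w'=\sqrt{\sigma/x'}$ and $x'<x$. The same inequality, applied on both sides of $w'$, shows that $X/L$ concentrates at $x'$. Undo the weight and let $x'\to x$.

Now put $u_1=vL$ in Eq. (8). The first labelled branching requires $X_1\le y-u_1+s_0$ and $\ln(1/z_1)\ge y-u_1-X_1-s_0$. Its $z_1$ integral is at most $e^{-\omega(y-u_1-X_1)}$ times a power of $L$. The later branchings lie within $2s_0$ in $u$ and have $1-z_j\geq Q_0/Q$, so their integrals cost only powers of $L$. The hadrons contribute at most $\exp\{\Gamma[2q\sqrt{1-v}+o(1)]\}$. By Eqs. (23) and (24), the total exponent in units of $\Gamma$ is at most

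$$
2q\sqrt{1-v}-w(\eta-v)-\sigma/w+2\sqrt{(\eta-v)\sigma}=2q\sqrt{1-v}-J(v).
$$

The integral over $u_1$ costs one more power of $L$.

For the lower bound, keep the term with $p=1$, with $X_1\le y-u_1-1-s_1$ and $|y-y_1|<s_1$. Then $z_1<1/2$, and the $1/z$ pole of $V_{Gb}$ attains each of these estimates near any $v\in(0,\eta)$. The endpoints follow by continuity.

Lastly, $J$ has a single zero. It lies inside the interval, where $J'=0$ while $\sqrt{1-v}$ has non-zero slope. The maximizer $v_1$ for $q=1$ therefore has $J(v_1)>0$, and $I_q\ge qI_1+(q-1)J(v_1)$. ∎

As a check, let $\eta$ be small. Then $2q-I_q$ is the minimum of a quadratic form in $(\sqrt v,\sqrt{\eta-v})$, with trace $q+w+1/w$ and determinant $qw$. Its smaller eigenvalue is $\kappa_q/\gamma_0$ of Eq. (21), in agreement with the fixed-coupling result.

These results have definite limits. They concern fixed Breit-frame cells without the remnant, whereas Ref. [2] used the whole diffractive system in sphericity-axis variables, so its numerical curves are not rederived here. Theorems 2–5 hold for the leading-order ladder under the stated assumptions on hadrons. They omit BFKL and recombination corrections, which matter when $\omega-\kappa_q$ is small. Theorems 3–5 are also asymptotic, and HERA offers only a few units of $U$.

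Theorem 1 needs only leading-twist factorization, and it suggests a test for the HERA data or the Electron-Ion Collider. At fixed $Q$, one measures $\langle n^{[q]}\rangle_\omega$ and ${\cal S}$ in several bins of $x_{\mathbb P}$ and $t$, with $\omega$ large enough to suppress the unmeasured small-$\beta$ region. The proof of Eq. (4) is unchanged if $f g$ is replaced by arbitrary flavour-symmetric diffractive densities. All the points must therefore lie on one straight line, whose coefficients an event generator can supply from any two inputs with different ${\cal S}$. Single pomeron exchange requires in addition that the points coincide. Motion along the line would show that Regge factorization fails, and departure from it would show that hard-scattering factorization or flavour symmetry fails.
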